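\documentclass{amsproc}
\usepackage{amssymb,mathrsfs}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BCx}{\mathbb{C}^{\times}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}^{\times}}
\renewcommand{\Re}{\mathrm{Re}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Bessel identity over the complex numbers]{A Short Proof of the Bessel Identity in the Waldspurger Correspondence over the Complex Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the identity of Chai and Qi between relative Bessel functions for $\PGL_2(\BC)$ and Bessel functions for $\SL_2(\BC)$. Both functions are computed from Schwartz functions on $\BC^2$, and a Gaussian integral shows that they are given by the same oscillatory integral. The argument treats principal and complementary series together. It also shows that the two functions represent their distributions on the whole group.
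\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Jacquet's relative trace formula \cite{Jacquet} compares torus periods on $\PGL_2$ with Whittaker coefficients on the double cover of $\SL_2$. Its local spectral input is an identity between two kinds of Bessel functions. Baruch and Mao established this identity over $p$-adic fields \cite{BM-p} and over $\BR$ \cite{BM-R}. Chai and Qi \cite{CQ} established it over $\BC$, where the cover splits, and used it in \cite{CQ-W} to extend the Waldspurger formula to all number fields.

The proof in \cite{CQ} begins with the Bessel function of a representation of $\PGL_2(\BC)$, supplied by the kernel formula of \cite{Qi-B}, and takes its Fourier transform. The transform is evaluated by a complex analogue of the formulae of Weber and Hardy. This is the hard step. It is the subject of \cite{Qi-I,Qi-II}, and in general it needs a series of combinatorial identities, stationary phase and differential equations. Estimates for orbital integrals and a theorem of Shalika on eigendistributions then give the regularity of the distributions.

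In this paper we compute the relative Bessel function directly, and none of these results is needed.

\subsection{Main theorem}

Let $\psi$ be a nontrivial additive character of $\BC$. The relative Bessel distribution $I_{\pi,\psi}$ and the Bessel distribution $J_{\sigma,\psi}$ are normalized as in \cite{CQ}; the definitions are recalled in \S\S\ref{sec:notation}--\ref{sec:dist}. We write $a,b,c,d$ for the entries of a matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

\begin{thm}\label{thm:intro}
Let $\pi=\pi_{\mu,m}$ be an infinite-dimensional irreducible unitary representation of $\PGL_2(\BC)$, and let $\sigma=\sigma_{\mu/2,m/2}$. Then $I_{\pi,\psi}$ and $J_{\sigma,\psi}$ are represented on $\GL_2(\BC)$ and $\SL_2(\BC)$ by locally integrable functions $i_{\pi,\psi}$ and $j_{\sigma,\psi}$, real analytic where $ac\neq0$ and $c\neq0$ respectively. For every $z\neq0$,
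\[
i_{\pi,\psi}\begin{pmatrix}z/4&1\\1&\end{pmatrix}
=\frac{2\,\epsilon(\pi,1/2,\psi)\,\psi(2/z)\,|z|}{L(\pi,1/2)}\;
j_{\sigma,\psi}\begin{pmatrix}&-z^{-1}\\z&\end{pmatrix}.
\]
\end{thm}

This is \cite[Theorem 1.1]{CQ}, together with the regularity that gives it meaning. The version with two additive characters, \cite[Theorem 8.2]{CQ}, is Theorem \ref{thm:main} below.

The idea is as follows. Suppose that $\pi$ is induced from $(\chi,\chi^{-1})$, so that $\sigma$ is induced from $\chi$. Vectors of both representations can be built from Schwartz functions $\Phi$ on $\BC^2$. The Whittaker functional of $\sigma$ and the torus functional of $\pi$ then become
\[
\int\chi(t)\,\Phi(t,1/t)\dx t
\qquad\text{and}\qquad
\int\chi(t)\,|t|\int\Phi(ty,y)\rd y\dx t .
\]
A general element of $\SL_2(\BC)$ acts on $\Phi$ by an integral operator with quadratic phase. In the second functional the integral over $y$ is therefore Gaussian. Once it is evaluated, both functionals are expressed by
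\[
K_\chi(z)=\int_{\BCx}\chi(t)\,\psi\big(z(t+1/t)\big)\dx t .
\]
The Bessel identity follows without evaluating $K_\chi$, and one integration by parts deals with its convergence.

\subsection{Remarks}

The facts that we quote from representation theory are the classification of representations, the value of the root number, and the standard results needed to define the two distributions. In Appendix \ref{sec:app} we identify $K_\chi$ with the Bessel function $\boldsymbol{J}$ of \cite{CQ}. This gives real analyticity and recovers the explicit formulae for $i_{\pi,\psi}$ and $j_{\sigma,\psi}$ found there. The proof of the identity does not use the appendix. We do not reprove the Weber--Hardy formula, and we consider only those $\sigma$ that occur in the theorem.

Several ingredients are borrowed. The construction of vectors from Schwartz functions is the Weil representation model of Jacquet and Langlands \cite{JL}; see also \cite{Godement}. Baruch and Snitz \cite{BS} used the Weil representation to compute Bessel functions of supercuspidal representations. Integrals like $K_\chi$ go back to \cite{GGPS}, and $K_\chi$ appears in polar coordinates in \cite[Theorem 12.1]{BrM} and \cite[Corollary 6.17]{Qi-B}. Lemma \ref{lem:criterion} is a form of the argument used for $J$ in \cite[\S7]{BM-R} and \cite[\S5]{CQ}; we apply it to $I$ as well. Completing a square is also what links the two kinds of orbital integrals in \cite{Jacquet}. A different approach to identities of this type, by theta lifting, is developed by Gan and Wan \cite{GW}, who work with tempered representations and give the details over non-Archimedean fields.

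\section{Notations and preliminaries}\label{sec:notation}

\subsection{Basic notations}

Write $G=\GL_2(\BC)$, $S=\SL_2(\BC)$ and $Z$ for the center of $G$, so that $G=ZS$. Put
\[
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\quad
s(r)=\begin{pmatrix}r&\\&r^{-1}\end{pmatrix},\quad
w=\begin{pmatrix}&-1\\1&\end{pmatrix},\quad
w_0=\begin{pmatrix}&1\\1&\end{pmatrix}.
\]
Fix $\lambda\in\BCx$ and let $\psi(z)=\exp\big(2\pi i(\lambda z+\overline{\lambda z})\big)$. The self-dual measure $\mathrm{d}z$ is $2|\lambda|$ times Lebesgue measure. Put $\|z\|=|z|^2$ and $\mathrm{d}^\times z=\mathrm{d}z/\|z\|$. Derivatives $\partial_z$ are holomorphic (Wirtinger) derivatives.

The maps $r\mapsto r^2$ and $(r,u)\mapsto(ru,r/u)$ are two-to-one and have real Jacobian $4$ in logarithmic coordinates. Hence
\begin{equation}\label{eq:change}
\begin{split}
\int F(a)\dx a&=2\int F(r^2)\dx r,\\
\iint F(x,y)\rd x\rd y&=2\iint F(ru,r/u)\,\|r\|^2\dx r\dx u .
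\end{split}
\end{equation}
For $\kappa\in\BCx$ and a Schwartz function $h$ on $\BC$, we have the Gaussian integral
\begin{equation}\label{eq:gauss}
\int\psi(\kappa y^2)\int h(x)\psi(xy)\rd x\rd y
=\frac1{|2\kappa|}\int h(x)\,\psi\Big(-\frac{x^2}{4\kappa}\Big)\rd x .
\end{equation}
Indeed, after a rotation of $y$, the Fourier transform of $\psi(\kappa y^2)$ is a product of two real Fresnel integrals of opposite signs \cite[Theorem 7.6.1]{Hormander}.

\subsection{Representations of $\GL_2(\BC)$ and $\SL_2(\BC)$}

Let $\chi_{\mu,l}(z)=\|z\|^\mu(z/|z|)^l$ for $\mu\in\BC$ and $l\in\BZ$. For a character $\omega$ of $\BCx$, let $V(\omega)$ be the space of smooth functions $v$ on $S$ with
\[
v(n(x)s(r)g)=\omega(r)\|r\|\,v(g).
\]
The group $S$ acts by right translation. The representation on $V(\chi_{2\mu,m})$ is called $\sigma_{\mu,m}$. For even $m$ it extends uniquely to a representation $\pi_{\mu,m}$ of $G/Z$, the principal series induced from $(\chi_{\mu,m/2},\chi_{\mu,m/2}^{-1})$.

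By the classification of Gelfand and Naimark \cite[Chapters II and XVI]{Knapp}, the infinite-dimensional irreducible unitary representations of $G/Z$ are the completions of the $\pi_{\mu,m}$ with
\begin{equation}\label{eq:unitary}
\mu\in i\BR,\ \ m\in2\BZ,\qquad\text{or}\qquad 0<\mu<\tfrac12,\ \ m=0 .
\end{equation}
For these parameters $\sigma_{\mu/2,m/2}$ is also irreducible and unitary. We fix $(\mu,m)$ as in \eqref{eq:unitary} and put
\[
\chi=\chi_{\mu,m/2},\qquad \pi=\pi_{\mu,m},\qquad \sigma=\sigma_{\mu/2,m/2}.
\]
The spaces of smooth vectors of $\sigma$ and $\pi$ are $V(\chi)$ and $V(\chi^2)$. Below, $\omega$ is either $\chi$ or $\chi^2$, and $g\cdot v$ denotes the action on $V(\omega)$. By \cite[\S3]{Tate},
\begin{equation}\label{eq:epsilon}
\epsilon(\pi,1/2,\psi)=\epsilon(\chi,1/2,\psi)\,\epsilon(\chi^{-1},1/2,\psi)=\chi(-1).
\end{equation}

\subsection{Whittaker functions}

Up to a scalar, there is one continuous functional $L$ on $V(\omega)$ with $L(n(x)\cdot v)=\psi(x)L(v)$; see \cite{Shalika}. We take Jacquet's integral, integrated once by parts:
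\[
L(v)=\frac1{2\pi i\lambda}\int_\BC\partial_x\big[v(wn(x))\big]\,\psi(-x)\rd x .
\]
Since $v(wn(x))=\omega(x)^{-1}\|x\|^{-1}v\left(\begin{smallmatrix}1&0\\1/x&1\end{smallmatrix}\right)$ and $\Re\mu\geqslant0$, the integrand is $O(|x|^{-3})$ at infinity. So $L$ is well defined and continuous, and it is clearly equivariant. Put $W_v(g)=L(g\cdot v)$.

Given a Schwartz function $\Phi$ on $\BC^2$, define a Schwartz function $\varphi$ and a vector $v_\Phi\in V(\omega)$ by
\[
\Phi(x,y)=\int\varphi(x,u)\psi(-uy)\rd u,\qquad
v_\Phi(g)=\int\varphi\big((0,t)g\big)\,\omega(t)\rd t .
\]
For $g\in S$, let $\Phi^g$ correspond in the same way to $(x,u)\mapsto\varphi((x,u)g)$. Then $g\cdot v_\Phi=v_{\Phi^g}$. We abbreviate $W_{v_\Phi}$ to $W_\Phi$.

\begin{lem}\label{lem:model}
For $g\in S$ and $r\in\BCx$ we have
\begin{align}
W_\Phi(g)&=\int\Phi^g(t,1/t)\,\omega(t)\dx t,\label{eq:W}\\
W_\Phi(s(r))&=\|r\|\int\Phi(ru,r/u)\,\omega(u)\dx u.\label{eq:Ws}
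\end{align}
If $c\neq0$, then
\begin{equation}\label{eq:weil}
\Phi^g(x,y)=\frac1{\|c\|}\iint\Phi(\alpha,\beta)\,
\psi\Big(\frac{axy-\beta x-\alpha y+d\alpha\beta}{c}\Big)\rd\alpha\rd\beta .
\end{equation}
\end{lem}

\begin{proof}
We have $v_\Phi(wn(x))=\int\varphi(t,tx)\omega(t)\rd t$. The double integral defining $L(v_\Phi)$ converges absolutely, as the substitution $u=tx$ bounds it by a multiple of $\iint|t^{-1}\omega(t)\,\partial_u\varphi(t,u)|\rd u\rd t$. Integrating first over $x$ gives $L(v_\Phi)=\int\Phi(t,1/t)\omega(t)\dx t$, which proves \eqref{eq:W}. Next,
\[
\Phi^g(x,y)=\int\varphi(ax+cu,\,bx+du)\,\psi(-uy)\rd u .
\]
For $g=s(r)$ this is $\|r\|\Phi(rx,ry)$, whence \eqref{eq:Ws}. For $c\neq0$, substitute $\alpha=ax+cu$. Then $bx+du=(d\alpha-x)/c$, and Fourier inversion in the second variable of $\varphi$ gives \eqref{eq:weil}.
\end{proof}

Let $\mathscr D=C_c^\infty(\BCx\times\BCx)$. As $\Phi$ runs over $\mathscr D$, the function $W_\Phi(s(r))$ runs over all $\xi\in C_c^\infty(\BCx)$ with $\xi(-r)=\omega(-1)\xi(r)$. To obtain a given $\xi$ from \eqref{eq:Ws}, take
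\begin{equation}\label{eq:onto}
\Phi(ru,r/u)=\|r\|^{-1}\xi(r)\,\omega(u)^{-1}h(|u|),
\end{equation}
where $h\in C_c^\infty(0,\infty)$ and $\int h(|u|)\dx u=1$. In particular, $L\neq0$.

\section{Bessel and relative Bessel distributions}\label{sec:dist}

We first recall the definitions; see \cite[\S3]{CQ}, and \cite{Godement,JS,Shalika} for the standard facts behind them. The invariant inner product of a generic unitary representation of $G$ is normalized to be $\int W_{v}\overline{W_{v'}}(\diag(a,1))\dx a$. For $\sigma$ one uses a unitary extension to $G$. By \eqref{eq:change}, in both cases
\begin{equation}\label{eq:inner}
\langle v,v'\rangle=2\int W_v(s(r))\,\overline{W_{v'}(s(r))}\dx r .
\end{equation}
The torus invariant functional of $\pi$ is the continuous functional
\begin{equation}\label{eq:P}
P(v)=\frac1{L(\pi,1/2)}\int W_v(\diag(a,1))\dx a
=\frac2{L(\pi,1/2)}\int W_v(s(r))\dx r .
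\end{equation}
Let $\Gamma$ be $G$ in the case of $\pi$, and $S$ in the case of $\sigma$. For a continuous functional $\ell$ on $V(\omega)$ and $f\in C_c^\infty(\Gamma)$, there is a unique smooth vector $v_{\ell,f}$ such that
\begin{equation}\label{eq:riesz}
\int_\Gamma f(g)\,\ell(g\cdot v)\rd g=\langle v,v_{\ell,f}\rangle,\qquad v\in V(\omega).
\end{equation}
The two distributions are
\[
I_{\pi,\psi}(f)=\overline{L(v_{P,f})},\qquad J_{\sigma,\psi}(f)=\overline{L(v_{L,f})}.
\]
Because of \eqref{eq:inner}, they do not depend on the choice of $L$. The next lemma reduces their computation to the vectors $v_\Phi$ with $\Phi\in\mathscr D$.

\begin{lem}\label{lem:criterion}
Let $k$ be a locally integrable function on $\Gamma$ with $k(-g)=\omega(-1)k(g)$. Suppose that for every $\Phi\in\mathscr D$ and almost every $g\in\Gamma$,
\begin{equation}\label{eq:kernel}
\ell(g\cdot v_\Phi)=2\int k\big(gs(r)^{-1}\big)\,W_\Phi(s(r))\dx r .
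\end{equation}
Then $\overline{L(v_{\ell,f})}=\int_\Gamma f(g)k(g)\rd g$ for all $f\in C_c^\infty(\Gamma)$.
\end{lem}

\begin{proof}
The function
\[
F(r)=\overline{W_{v_{\ell,f}}(s(r))}-\int_\Gamma f(gs(r))\,k(g)\rd g
\]
is continuous, and $F(-r)=\omega(-1)F(r)$. Put $v=v_\Phi$ in \eqref{eq:riesz}, and insert \eqref{eq:kernel} on the left and \eqref{eq:inner} on the right. Since $f$ and $W_\Phi(s(r))$ have compact support, Fubini's theorem gives $\int F(r)W_\Phi(s(r))\dx r=0$. By \eqref{eq:onto}, $W_\Phi(s(r))$ is an arbitrary test function with the parity of $F$. Hence $F=0$, and $F(1)=0$ is the assertion.
\end{proof}

\section{Bessel functions for $\SL_2(\BC)$}

\subsection{The definition of $K_\chi(z)$}

In the following lemma, $\chi=\chi_{\mu,l}$ may be any character with $|\Re\mu|<\frac12$.

\begin{lem}\label{lem:K}
Let $2|\Re\mu|<\theta<1$ and $\eta\in C_c^\infty(\BR)$. The integral
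\begin{equation}\label{eq:Keps}
\int\eta(\varepsilon\log|ut|)\,\chi(t)\,\psi\big(z(t+1/t)\big)\dx t
\end{equation}
is $O(|z|^{-\theta})$, uniformly in $z,u\in\BCx$ and $0<\varepsilon\leqslant1$. As $\varepsilon\to0$ it tends to $\eta(0)K_\chi(z)$, where $K_\chi(z)$ is independent of $\eta$ and $u$, continuous in $z$ and holomorphic in $\mu$. Moreover,
\begin{equation}\label{eq:Kprop}
K_\chi(z)\ll|z|^{-\theta},\qquad K_\chi(-z)=\chi(-1)K_\chi(z),\qquad K_{\chi^{-1}}=K_\chi .
\end{equation}
\end{lem}

\begin{proof}
Put $E=\psi(z(t+1/t))$, $\vartheta=t\partial_t$ and $p=2\pi i\lambda z(t-1/t)$. Then $\vartheta E=pE$ and $\vartheta\bar p=0$. Let $F=\eta(\varepsilon\log|ut|)\chi(t)$. We write $E=(E+\bar p\,\vartheta E)/(1+|p|^2)$ and integrate by parts, so that \eqref{eq:Keps} becomes
\begin{equation}\label{eq:parts}
\int\bigg(\frac{F-\bar p\,\vartheta F}{1+|p|^2}+\frac{\bar p^{\,2}\,(\vartheta p)\,F}{(1+|p|^2)^2}\bigg)E\dx t .
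\end{equation}
We have $|F|+|\vartheta F|\ll|t|^{2\Re\mu}$ uniformly in $u$ and $\varepsilon$. Each of
\[
\frac1{1+|p|^2},\qquad\frac{|p|}{1+|p|^2},\qquad\frac{|p|^3}{(1+|p|^2)^2}
\]
is at most $|p|^{-\theta}$, and $\vartheta p/p=(t^2+1)/(t^2-1)$. So the integrand in \eqref{eq:parts} is bounded by a constant times
\[
|z|^{-\theta}\,|t|^{2\Re\mu}\,|t-1/t|^{-\theta}\bigg(1+\bigg|\frac{t^2+1}{t^2-1}\bigg|\bigg).
\]
This is integrable at $0$ and $\infty$ because $\theta>2|\Re\mu|$, and at $\pm1$ because $1+\theta<2$. As $\varepsilon\to0$, we have $F\to\eta(0)\chi$ and $\vartheta F\to\eta(0)\vartheta\chi$ pointwise. Define $K_\chi(z)$ to be \eqref{eq:parts} with $F=\chi$. The limit, the continuity and the holomorphy follow by dominated convergence. The two symmetries come from $t\mapsto-t$ and $t\mapsto1/t$ in \eqref{eq:Keps}.
\end{proof}

The next lemma is applied to $\sigma$ with $q=1$ and to $\pi$ with $q=2$.

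\begin{lem}\label{lem:unfold}
Let $q\in\{1,2\}$, $\omega=\chi^q$, $\Phi\in\mathscr D$, $\kappa\in\BC$ and $z\in\BCx$. Then
\begin{multline*}
\int\chi(t)\bigg(\iint\Phi(\alpha,\beta)\,\psi\big(\kappa\alpha\beta+z(\beta^qt+\alpha^q/t)\big)\rd\alpha\rd\beta\bigg)\dx t\\
=2\int\|r\|\,\psi(\kappa r^2)\,K_\chi(zr^q)\,W_\Phi(s(r))\dx r,
\end{multline*}
provided that the outer integral on the left converges absolutely.
\end{lem}

\begin{proof}
Insert the factor $\eta(\varepsilon\log|t|)$, with $\eta(0)=1$, so that the triple integral converges absolutely. Substitute $(\alpha,\beta)=(ru,r/u)$ by \eqref{eq:change}, and then replace $t$ by $u^qt$. The result is
\[
2\iint\|r\|^2\psi(\kappa r^2)\,\Phi(ru,r/u)\,\omega(u)
\int\eta(\varepsilon\log|u^qt|)\,\chi(t)\,\psi\big(zr^q(t+1/t)\big)\dx t\dx u\dx r .
\]
Here $r$ and $u$ stay in a compact subset of $\BCx$. Let $\varepsilon\to0$, and use Lemma \ref{lem:K} and \eqref{eq:Ws}.
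\end{proof}

\subsection{Regularity of the Bessel distribution}

\begin{prop}\label{prop:j}
The distribution $J_{\sigma,\psi}$ is represented on $S$ by the locally integrable function
\[
j_{\sigma,\psi}(g)=\frac1{\|c\|}\,\psi\Big(\frac{a+d}c\Big)\,K_\chi\Big(-\frac1c\Big),\qquad c\neq0 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:Kprop}, this function has parity $\chi(-1)$ and is $O(|c|^{\theta-2})$. It is locally integrable because $c\colon S\to\BC$ is a submersion. Let $\Phi\in\mathscr D$ and $c\neq0$. By \eqref{eq:W} and \eqref{eq:weil},
\[
L(g\cdot v_\Phi)=\frac{\psi(a/c)}{\|c\|}\int\chi(t)\bigg(\iint\Phi(\alpha,\beta)\,
\psi\Big(\frac{d\alpha\beta-\beta t-\alpha/t}{c}\Big)\rd\alpha\rd\beta\bigg)\dx t .
\]
The outer integral converges absolutely, as $\Phi^g$ is a Schwartz function. Lemma \ref{lem:unfold} with $q=1$ gives
\[
L(g\cdot v_\Phi)=2\int\Big\|\frac rc\Big\|\,\psi\Big(\frac{a+dr^2}c\Big)\,K_\chi\Big(-\frac rc\Big)\,W_\Phi(s(r))\dx r .
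\]
Passing from $g$ to $gs(r)^{-1}$ replaces $a,c,d$ by $a/r,c/r,dr$. So this is \eqref{eq:kernel} with $k=j_{\sigma,\psi}$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Relative Bessel functions for $\GL_2(\BC)$}

\begin{prop}\label{prop:i}
The distribution $I_{\pi,\psi}$ is represented on $G$ by the locally integrable function
\[
i_{\pi,\psi}(g)=\frac1{L(\pi,1/2)}\,\Big|\frac{\det g}{2ac}\Big|\,
\psi\Big(\frac dc-\frac{\det g}{2ac}\Big)\,K_\chi\Big(-\frac{\det g}{4ac}\Big),\qquad ac\neq0 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:Kprop}, this function is $O(|ac/\det g|^{\theta-1})$, hence locally integrable. Both it and $P(g\cdot v)$ are invariant under $Z$. By Lemma \ref{lem:criterion}, it therefore suffices to verify \eqref{eq:kernel} for $g\in S$ with $ac\neq0$.

Now $\omega=\chi^2$. For any Schwartz function $\Phi$, formulae \eqref{eq:P}, \eqref{eq:Ws} and \eqref{eq:change} give
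\begin{equation}\label{eq:Pline}
\begin{split}
L(\pi,1/2)\,P(v_\Phi)&=\iint\Phi(x,y)\,\chi(x/y)\,\frac{\mathrm{d}x\rd y}{|xy|}\\
&=\int\chi(t)\,|t|\int\Phi(ty,y)\rd y\dx t ,
\end{split}
\end{equation}
where $x=ty$ in the second line. These integrals converge absolutely, since $|\Re\mu|<\frac12$.

We apply this to $\Phi^g$, with $\Phi\in\mathscr D$. Put $\Psi(\alpha,\beta)=\Phi(\alpha,\beta)\psi(d\alpha\beta/c)$. By \eqref{eq:weil},
\[
\Phi^g(ty,y)=\frac1{\|c\|}\,\psi\Big(\frac{at}c\,y^2\Big)\iint\Psi(\alpha,\beta)\,\psi\Big(-\frac{\alpha+\beta t}c\,y\Big)\rd\alpha\rd\beta .
\]
For fixed $t$, the double integral equals $\int h(x)\psi(xy)\rd x$, where the function $h(x)=\|c\|\int\Psi(-cx-\beta t,\beta)\rd\beta$ lies in $C_c^\infty(\BC)$. Hence \eqref{eq:gauss} yields
\[
|t|\int\Phi^g(ty,y)\rd y=\frac1{|2ac|}\iint\Psi(\alpha,\beta)\,\psi\Big(-\frac{(\alpha+\beta t)^2}{4act}\Big)\rd\alpha\rd\beta .
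\]
Since
\[
\frac{(\alpha+\beta t)^2}t=2\alpha\beta+\beta^2t+\frac{\alpha^2}t,
\]
we may insert this in \eqref{eq:Pline} and apply Lemma \ref{lem:unfold} with $q=2$, $\kappa=d/c-1/(2ac)$ and $z=-1/(4ac)$. We obtain
\[
L(\pi,1/2)\,P(g\cdot v_\Phi)=2\int\Big|\frac{r^2}{2ac}\Big|\,
\psi\Big(\frac{dr^2}c-\frac{r^2}{2ac}\Big)\,K_\chi\Big(-\frac{r^2}{4ac}\Big)\,W_\Phi(s(r))\dx r .
\]
This is \eqref{eq:kernel} with $\ell=P$ and $k=i_{\pi,\psi}$.
\end{proof}

\section{Bessel identities over $\BC$}

For $D\in\BCx$, let $\psi^D(z)=\psi(Dz)$. The transfer factor of \cite[\S8]{CQ} is
\[
\Delta_{D,\psi}(z)=\psi(2D/z)\,|z|/|2D| .
\]
As in that paper, $j_{\sigma,\psi^D}$ is normalized by keeping the measure attached to $\psi$. It is thus $|D|$ times the function obtained with the measure that is self-dual for $\psi^D$. Replacing $\psi$ and its measure by $\psi^D$ and its measure turns $K_\chi(z)$ into $|D|K_\chi(Dz)$. So Proposition \ref{prop:j}, applied to $\psi^D$, gives
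\begin{equation}\label{eq:jD}
j_{\sigma,\psi^D}(g)=\Big\|\frac Dc\Big\|\,\psi\Big(\frac{D(a+d)}c\Big)\,K_\chi\Big(-\frac Dc\Big).
\end{equation}

\begin{thm}\label{thm:main}
Let $\pi=\pi_{\mu,m}$ and $\sigma=\sigma_{\mu/2,m/2}$, with $(\mu,m)$ as in \eqref{eq:unitary}. For all $D,z\in\BCx$,
\[
i_{\pi,\psi}\big(n(z/4D)w_0\big)
=\frac{4\,\Delta_{D,\psi}(z)\,\epsilon(\pi,1/2,\psi)}{L(\pi,1/2)}\;j_{\sigma,\psi^D}\big(ws(z)\big).
\]
\end{thm}

\begin{proof}
The matrix $n(z/4D)w_0$ has $ac=z/4D$, $d=0$ and determinant $-1$. The matrix $ws(z)$ has $a=d=0$ and $c=z$. By Proposition \ref{prop:i}, \eqref{eq:jD} and \eqref{eq:Kprop},
\begin{align*}
L(\pi,1/2)\,i_{\pi,\psi}\big(n(z/4D)w_0\big)&=2\,|D/z|\,\psi(2D/z)\,K_\chi(D/z),\\
j_{\sigma,\psi^D}\big(ws(z)\big)&=\chi(-1)\,|D/z|^2\,K_\chi(D/z).
\end{align*}
The identity now follows from \eqref{eq:epsilon}.
\end{proof}

Theorem \ref{thm:intro} is the case $D=1$, combined with Propositions \ref{prop:j} and \ref{prop:i} and, for real analyticity, Proposition \ref{prop:classical}.

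\appendix

\section{Comparison with classical Bessel functions}\label{sec:app}

We may assume $\lambda=1$, since the function $K_\chi(z)$ for general $\lambda$ is obtained from this case as $|\lambda|K_\chi(\lambda z)$. Let $\chi=\chi_{\mu,l}$ with $|\Re\mu|<\frac12$. Put $\nu=\mu+\frac12l$ and $\nu'=\mu-\frac12l$, so that $\chi(t)=t^\nu\bar t^{\,\nu'}$.

\begin{prop}\label{prop:classical}
The function $K_\chi$ is real analytic on $\BCx$, and
\[
K_\chi(z)=\frac{2\pi^2}{\sin\pi\nu}\Big(i^lJ_{-\nu}(4\pi z)J_{-\nu'}(4\pi\bar z)-i^{-l}J_\nu(4\pi z)J_{\nu'}(4\pi\bar z)\Big).
\]
Here $\arg\bar z=-\arg z$, and at $\mu=0$ the right side is read as a limit.
\end{prop}

The right side is $\boldsymbol{J}_{\mu/2,\,l}(z^2)$ in the notation of \cite[\S4.1]{CQ}, with $\sqrt{z^2}=z$. Propositions \ref{prop:j} and \ref{prop:i} therefore reproduce the formulae for $j_{\sigma,\psi}$ and $i_{\pi,\psi}$ in \cite[\S\S4.2 and 6.2]{CQ}.

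\begin{proof}
In the notation of the proof of Lemma \ref{lem:K}, we have $\big((z\partial_z)^2+16\pi^2z^2\big)E=\vartheta^2E$ and
\[
\vartheta^2F=\big(\nu^2\eta+\nu\varepsilon\eta'+\tfrac14\varepsilon^2\eta''\big)(\varepsilon\log|ut|)\,\chi(t).
\]
Integrate by parts twice and apply Lemma \ref{lem:K} to $\eta$, $\eta'$ and $\eta''$. It follows that, as a distribution on $\BCx$,
\[
\big((z\partial_z)^2+16\pi^2z^2-\nu^2\big)K_\chi=0 .
\]
The same holds with $\bar z,\nu'$ in place of $z,\nu$. These equations are elliptic with analytic coefficients, so $K_\chi$ is real analytic.

Let $\mu\neq0$, so that $2\mu,\nu,\nu'\notin\BZ$. By the two Bessel equations, $K_\chi$ is locally a combination of the four products $J_{\pm\nu}(4\pi z)J_{\pm\nu'}(4\pi\bar z)$. The two products with opposite signs have monodromy $e^{\pm4\pi i\mu}\neq1$ about $0$, so they do not occur. Since $K_{\chi^{-1}}=K_\chi$, we get
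\[
K_\chi(z)=C(\mu,l)\,J_{-\nu}(4\pi z)J_{-\nu'}(4\pi\bar z)+C(-\mu,-l)\,J_\nu(4\pi z)J_{\nu'}(4\pi\bar z).
\]
By Cramer's rule, $C(\mu,l)$ is holomorphic in the punctured strip $|\Re\mu|<\frac12$, $\mu\neq0$. It thus suffices to compute it for $0<\mu<\frac14$. In this range the power series of the Bessel functions give
\begin{equation}\label{eq:limit}
\lim_{z\to0}\chi(z)K_\chi(z)=\frac{(2\pi)^{-2\mu}\,C(\mu,l)}{\Gamma(1-\nu)\Gamma(1-\nu')}.
\end{equation}
On the other hand, take $u=z$ and $\eta(0)=1$ in \eqref{eq:Keps}, and replace $t$ by $t/z$. Then
\[
\chi(z)K_\chi(z)=\lim_{\varepsilon\to0}\int\eta(\varepsilon\log|t|)\,\chi(t)\,\psi(t+z^2/t)\dx t .
\]
Split the integral smoothly into parts supported on $|t|\leqslant2$ and $|t|\geqslant1$. In the second part, integrate by parts once, using $\psi(t)=\vartheta\psi(t)/(2\pi it)$. The two integrands are then $O(|t|^{2\mu})$ and $O(|t|^{2\mu-1})$, uniformly for $\varepsilon,|z|\leqslant1$. So the right side is continuous at $z=0$. In polar coordinates, its value there is
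\[
4\pi i^l\int_0^\infty\rho^{2\mu-1}J_l(4\pi\rho)\rd\rho
=i^l(2\pi)^{1-2\mu}\frac{\Gamma(\nu)}{\Gamma(1-\nu')},
\]
by \cite[2.2 (1) and 13.24 (1)]{Watson}. (Both sides are unchanged by $l\mapsto-l$.) Comparison with \eqref{eq:limit} gives $C(\mu,l)=2\pi^2i^l/\sin\pi\nu$. The case $\mu=0$ follows by continuity.
\end{proof}

\end{document}
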